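\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{\mathord{\uparrow}}

\title{Almost all lattices have bounded height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kleitman and Rothschild showed that almost all partial orders have three
levels. We prove a counterpart for lattices: almost all lattices on $n$
labelled elements have height bounded by an absolute constant, and all but
$O(\sqrt n)$ of their elements are atoms or coatoms. The number of lattices is
within a factor $e^{O(\sqrt n)}$ of the number of $C_4$-free bipartite graphs
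on $n-2$ vertices, and almost all graded lattices have height exactly three.
The proof combines Yang's method for counting $C_4$-free graphs with two
switching arguments that require no classification of the extremal graphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{lattice} is a partially ordered set in which any two elements have a
least upper bound and a greatest lower bound. Its \emph{height} is one less
than the size of its longest chain, and it is \emph{graded} if all maximal
chains have the same size. What does a typical lattice on $[n]=\{1,\dots,n\}$
look like? Many lattices arise by taking a $C_4$-free bipartite graph without
isolated vertices, placing one class below the other, and adding a least and a
greatest element. These are exactly the graded lattices of height three. Let
$R(n)$ be the number of them on $[n]$, and let $\Lambda(n)$ be the number of all
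lattices on $[n]$.

For dense structures, questions of this kind have classical answers. Kleitman
and Rothschild~\cite{KR} proved that almost all partial orders on $[n]$ have
three levels. Erd\H{o}s, Kleitman and Rothschild~\cite{EKR} proved that almost
all triangle-free graphs are bipartite. In both cases the extremal structure is
explicit, and the exceptional objects can be compared with it directly.

Lattices are sparse, and their enumeration is tied to that of $C_4$-free
graphs. Klotz and Lucht~\cite{KL} showed that
$\log_2\Lambda(n)\ge(1-o(1))(n/2)^{3/2}$. Kleitman and Winston proved upper
bounds of the form $2^{O(n^{3/2})}$ for the number of lattices~\cite{KW80} and
for the number of $C_4$-free graphs~\cite{KW82}. Bollob\'as and Rival~\cite{BR}
studied the largest possible number of covering pairs in a lattice. Small
lattices have been enumerated by computer~\cite{HR}, and Kohonen~\cite{Koh}
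reports the average height in several classes of them. Recently
Yang~\cite{Yang} proved that there are $2^{(1/2+o(1))n^{3/2}}$ $C_4$-free
graphs on $[n]$; see~\cite{Yang2} for extensions.

An estimate with error $2^{o(n^{3/2})}$ does not bound the typical height,
since spending $o(n)$ elements on a chain affects only the error term. We know
of no earlier theorem on the height of a typical lattice. We show that it is
bounded.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ such that a proportion $1-o(1)$ of the
lattices on $[n]$ have the following properties.
\begin{enumerate}
\item[(a)] The height is at most $K$.
\item[(b)] All but at most $K\sqrt n$ elements are atoms or coatoms, and there
are $(\frac12+o(1))n$ of each.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:count}
We have $R(n)\le\Lambda(n)\le e^{O(\sqrt n)}R(n)$. The number of graded
lattices on $[n]$ is $(1+o(1))R(n)$.
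\end{theorem}

One extra element multiplies $R(n)$ by $e^{\Omega(\sqrt n)}$
(Lemma~\ref{lem:growth}). Thus $R(n)\le\Lambda(n)\le R(n+O(1))$. We do not
determine the best constant in Theorem~\ref{thm:main}(a). In particular, we
leave open whether almost all lattices have height three.

The strategy of freeing atypical elements and reusing them goes back
to~\cite{KR}. Two obstacles arise here. Deleting an element or a relation from
a lattice need not leave a lattice. Moreover, nearly extremal $C_4$-free
graphs are not classified, so there is no explicit model to compare with. We
overcome both by comparing lattices with a uniformly random $C_4$-free
bipartite graph. The main new point is that two comparable elements on the same
side of this graph cannot have a common neighbor, and that this restriction
costs a factor of order $\sqrt n$.

Section~\ref{sec:prelim} fixes notation and reduces both theorems to a weighted
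count. Section~\ref{sec:core} describes the dense part of a typical lattice,
and Section~\ref{sec:twins} proves the weighted count. Section~\ref{sec:hole}
derives from~\cite{Yang} the estimate for bipartite graphs that is used in
Section~\ref{sec:core}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}\label{sec:notation}

We write $x\prec y$ if $y$ covers $x$, and call such a pair a \emph{cover}. A
finite lattice is determined by its covers. Let $\up x=\{y:y\ge x\}$. We
constantly use that a common upper cover of two distinct elements is their
join, and that a common lower cover is their meet.

A \emph{bigraph} on a set $V$ is an ordered partition of $V$ into
\emph{points} and \emph{lines}, together with a $C_4$-free graph in which every
edge joins a point to a line. Let $z(m)$ be the number of bigraphs on $[m]$.
We write $N(v)$ for the neighborhood of $v$ and $N(S)=\bigcup_{v\in S}N(v)$.
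Two vertices on the same side form a \emph{far pair} if their distance exceeds
four. If $t$ vertices on one side each have at least $q$ neighbors in a set
$U$, then
\begin{equation}\label{eq:union}
 \text{together they have at least } tq-\tbinom t2\text{ neighbors in }U.
\end{equation}
This is at least $tq/2$ when $t\le q$.

We need the following case of Theorem~1.2 of Morris and Saxton~\cite{MS}.

\begin{theorem}[\cite{MS}]\label{thm:MS}
For every $\delta>0$ there is $c>0$ such that, for large $m$, some family of at
most $2^{\delta m^{3/2}}$ graphs on $[m]$, each with at most $cm^{3/2}$ edges,
contains a supergraph of every $C_4$-free graph on $[m]$.
\end{theorem}

The next lemma splits a vertex in two, in the spirit of the lower-bound
constructions in~\cite{MS,ST}.

\begin{lemma}\label{lem:growth}
There is $\xi>0$ such that, for large $m$,
\[
 z(m)\ge2^{(1-o(1))(m/2)^{3/2}},\qquad z(m+1)\ge2^{\xi\sqrt m}z(m),
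\]
and $R(m+2)=(1+o(1))m^2z(m)$.
\end{lemma}

\begin{proof}
The first bound comes from the subgraphs of the incidence graph of a projective
plane of prime order $(1-o(1))\sqrt{m/2}$. By Theorem~\ref{thm:MS}, if $\xi$ is
small then at most $2^{m^{3/2}/4}=o(z(m))$ bigraphs on $[m]$ have fewer than
$\xi m^{3/2}$ edges. Every other bigraph has a vertex $v$ of degree at least
$2\xi\sqrt m$. Add the vertex $m+1$ on the side of $v$, and transfer to it any
subset of the edges at $v$. The result is a bigraph, and it arises from at most
$m$ bigraphs on $[m]$. This gives the second bound. Finally, at most
$2mz(m-1)=o(z(m))$ bigraphs on $[m]$ have an isolated vertex.
\end{proof}

Fix a small absolute constant $\eps>0$ such that
$\eps':=\eps\log_2(6/\eps^2)$ is at most $\min\{\xi/16,1/30\}$. From now on $n$
is large, and
\begin{equation}\label{eq:parameters}
 d=\lceil\eps\sqrt n\,\rceil,\qquad C=\lceil33/\eps^2\rceil,\qquad
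 \sigma=\eps/5000,\qquad\eta=\sigma\eps/2 .
\end{equation}

Let $L$ be a lattice on $[n]$. Its \emph{cover bigraph} has a point $x^-$ and a
line $x^+$ for every $x\in L$, and an edge $x^-y^+$ for every cover $x\prec y$.
The \emph{core} $G$ of $L$ is the largest subgraph of the cover bigraph with
minimum degree at least $d$. Put
\[
 A=\{x:x^-\in V(G)\},\qquad B=\{y:y^+\in V(G)\},\qquad X=L\setminus(A\cup B),
\]
and let $k=|X|$. We call the elements of $A$ and $B$ the points and lines of
$L$, and drop the superscripts. A \emph{twin cover} is a cover between two
points or between two lines. Let $\tau$ be the set of twin covers.

A \emph{hole} is a pair of sets $A'\subseteq A$ and $B'\subseteq B$, each of
size at least $\eta n$, with at most $n$ edges of $G$ between them. We call $L$
\emph{typical} if $k\le\eta n$ and there is no hole.

\subsection{Reduction to a weighted count}\label{sec:reduction}

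The following two propositions are proved in Section~\ref{sec:core}.

\begin{proposition}\label{prop:typical}
For every fixed $\beta>0$, all but $2^{-\Omega(n^{3/2})}R(n)$ lattices on $[n]$
are typical and have $|A|$ and $|B|$ within $\beta n$ of $n/2$.
\end{proposition}

\begin{proposition}\label{prop:order}
Let $L$ be typical, and put $0'=\bigwedge A$ and $1'=\bigvee B$.
\begin{enumerate}
\item[(a)] No line is below or equal to a point. In particular,
$A\cap B=\varnothing$. Also $0'<v<1'$ for every $v\in A\cup B$.
\item[(b)] Two comparable points, or two comparable lines, form a far pair in
$G$. Every vertex of $G$ lies in at most $\sigma\sqrt n$ far pairs.
\item[(c)] If $x\not\le0'$, then fewer than $C$ points $a$ satisfy $a\ge x$. If
$x\not\ge1'$, then fewer than $C$ lines $b$ satisfy $b\le x$.
\end{enumerate}
\end{proposition}

The heart of the paper is the next estimate.

\begin{theorem}\label{thm:weighted}
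Summing over all typical lattices $L$ on $[n]$, we have
\[
 \sum_L2^{|\tau|+\xi k\sqrt n/4}\le e^{O(\sqrt n)}R(n).
\]
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:count} assuming these results]
Proposition~\ref{prop:typical} and Theorem~\ref{thm:weighted} give
$\Lambda(n)\le e^{O(\sqrt n)}R(n)$. They also give a constant $K_1$ such that
all but $o(R(n))$ lattices are typical with
\[
 k\le K_1\qquad\text{and}\qquad|\tau|\le K_1\sqrt n.
\]
Call these lattices \emph{good}. By Proposition~\ref{prop:order}(a) and~(c), a
chain in a good lattice has at most $C$ points, $C$ lines and $K_1$ other
elements. This proves Theorem~\ref{thm:main}(a).

Let $L$ be good, and let $L'$ be the interval $[0',1']$. A point that is not an
atom of $L'$ has a lower cover above $0'$, which is either a point or an
element of $X$. By Proposition~\ref{prop:order}(c), there are at most
$|\tau|+Ck=O(\sqrt n)$ such points. Dually, all but $O(\sqrt n)$ lines are
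coatoms of $L'$. By~\eqref{eq:union}, only $O(1)$ points have $d/2$ or more
neighbors among the remaining lines. Hence some atom $a$ of $L'$ is covered by
at least $d/2$ coatoms of $L'$.

It remains to show that $L'=L$ almost always. We have $|L\setminus L'|\le K_1$.
An element outside $L'$ has at most one upper cover and one lower cover in
$L'$, because $L'$ is closed under meets and joins. So each $L'$ comes from at
most $n^{O(1)}$ good lattices.

Suppose that $L'\ne L$, and pick $y\in L\setminus L'$. Let $S$ be any set of
coatoms of $L'$ covering $a$. Add $y$ to $L'$, with exactly $0'$ and $a$ below
it and exactly $S\cup\{1'\}$ above it. The result is a lattice. Indeed, two
members of $S$ now have meet $y$, all other old meets are unchanged, and the
meet of $y$ with an element not above it is $a$ or $0'$. Add the remaining
elements of $L\setminus L'$ so that they are comparable only with $0'$ and
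$1'$. This produces at least $2^{d/2}$ lattices on $[n]$, and each of them
arises from at most $n^{O(1)}$ lattices $L'$. Thus at most
$n^{O(1)}2^{-d/2}\Lambda(n)$ good lattices have $L'\ne L$. Together with
Proposition~\ref{prop:typical}, this proves Theorem~\ref{thm:main}(b).

Finally, let $L$ be good and graded. Then $L'$ is graded and has an atom
covered by a coatom, so it has height three. The number of such $L$ with
$L'\ne L$ is at most $n^{O(1)}\sum_{r=1}^{K_1}R(n-r)$, which is $o(R(n))$ by
Lemma~\ref{lem:growth}. This completes the proof of Theorem~\ref{thm:count}.
\end{proof}

\subsection{Outline of the proof}\label{sec:outline}

We describe a lattice by its core, its twin covers and its covers meeting $X$.
The following bound, proved in Section~\ref{sec:hole}, shows that the core
almost never has a hole.

\begin{proposition}\label{prop:hole}
Let $A$ and $B$ be disjoint sets of size at most $n$, and let $A'\subseteq A$
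and $B'\subseteq B$. The number of $C_4$-free bipartite graphs with classes $A$
and $B$ and no edge between $A'$ and $B'$ is at most $2^{\Phi+o(n^{3/2})}$,
where
\[
 \Phi=\frac12\Bigl(|A|\sqrt{|B|}+|B|\sqrt{|A|}\Bigr)-\frac{|A'||B'|}{4\sqrt n}.
\]
\end{proposition}

The covers meeting $X$ cost at most $4\eps'\sqrt n$ bits per element of $X$
(Lemma~\ref{lem:rebuild}). By Lemma~\ref{lem:growth}, the same elements would
contribute more as vertices of a bigraph. This would bound $k$ at once if there
were no twin covers. However, there may be order $n$ of them, and recording
them directly could cost order $n\log n$ bits.

We therefore bound the \emph{average} number of choices for $\tau$ over all
bigraphs. Every twin cover is a far pair. Using the Kleitman--Winston
algorithm, we call a far pair \emph{visible} if, roughly, the container of
each neighborhood holds a substantial part of the other. Each vertex lies in
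$O(1)$ visible pairs. A visible pair can be given a common neighbor in
$\Omega(\sqrt n)$ ways, and the change can be detected afterwards. So there are
typically only $O(\sqrt n)$ visible pairs (Lemma~\ref{lem:visible}). For the
other twin covers, we redistribute the two neighborhoods at random. This makes
the pair visible with probability $1-e^{-\Omega(\sqrt n)}$, and the lattice
property lets us treat many pairs at once (Lemma~\ref{lem:hidden}).

\section{The core of a typical lattice}\label{sec:core}

In this section we prove Propositions~\ref{prop:typical} and~\ref{prop:order}.
We also count the typical lattices with a given core and given twin covers.

\subsection{Attaching the elements outside the core}\label{sec:KW}

We recall the algorithm of Kleitman and Winston~\cite{KW82}. Consider a bigraph
whose sides have at most $n$ vertices each, and let $U$ be one side. Suppose
that every vertex of $U$ has degree at least $g$. Two vertices of $U$
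\emph{clash} if they have a common neighbor. A set $S\subseteq U$ is
\emph{scattered} if no two of its members clash.

Given a scattered set $S$, start with $W=U$. While $|W|>2n/g$, take a vertex
$u\in W$ that clashes with the most members of $W$, breaking ties by a fixed
order. \emph{Query} whether $u\in S$, and remove $u$ from $W$. If the answer is
positive, also remove all vertices that clash with $u$. The final set $W$ is
the \emph{container} of $S$.

\begin{lemma}\label{lem:KW}
The container has size at most $2n/g$, and at most $1+(2n/g^2)\ln n$ answers
are positive. The vertices with positive answers determine the container, and
the container holds all other members of $S$.
\end{lemma}

\begin{proof}
Only the bound on positive answers needs an argument. If $|W|>2n/g$, then
$x=g|W|/n>2$. By convexity and $C_4$-freeness, $W$ contains at least
$n\binom x2\ge g^2|W|^2/(4n)$ clashing pairs. So each positive answer removes a
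proportion at least $g^2/(2n)$ of $W$.
\end{proof}

Call a cover $x\prec y$ \emph{outer} if $x\in A\cup X$ and $y\in B\cup X$, and
at least one of $x,y$ lies in $X$.

\begin{lemma}\label{lem:outer}
Given $A$, $B$ and $G$, there are at most $2^{3\eps'k\sqrt n}$ possibilities
for the set of outer covers.
\end{lemma}

\begin{proof}
Start from the subgraph of the cover bigraph induced by $V(G)$ and the $2k$
copies of elements of $X$. Repeatedly delete a vertex of minimum degree, as long
as that degree is less than $d$. By the maximality of the core, exactly those
$2k$ copies are deleted. If a vertex has degree $j<d$ when it is deleted, then
its neighborhood is a scattered $j$-set in a bigraph of minimum degree at least
$j-1$.

We claim that there are at most $2^{\eps'\sqrt n}$ such sets. For
$j\le\sqrt n/\ln^2n$, the bound $n^j$ suffices. Otherwise Lemma~\ref{lem:KW}
with $g=j-1$ gives the bound
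\[
 n^{O(\ln^5n)}\Bigl(\frac{2en}{j(j-1)}\Bigr)^j\le2^{\eps'\sqrt n},
\]
because $j\le\eps\sqrt n$ and $2e<6$. Reinserting the vertices in reverse order,
we obtain at most $(2k)!\,(d\,2^{\eps'\sqrt n})^{2k}\le2^{3\eps'k\sqrt n}$
possibilities.
\end{proof}

\subsection{Excluding holes}\label{sec:exclude}

\begin{lemma}\label{lem:few}
In every lattice on $[n]$, only $O(n^{5/4})$ covers $x\prec y$ have $y\in A$ or
$x\in B$. Consequently, $|A\cap B|=O(n^{3/4})$.
\end{lemma}

\begin{proof}
By duality it suffices to count the covers with $y\in A$. Let
$t=\lceil n^{1/4}\rceil$, and call $x$ \emph{low} if it has more than $t$ upper
covers in $A$. The elements that are not low contribute at most $tn$ covers.

Let $x$ be low and let $x\prec y$. Choose upper covers $y_1,\dots,y_t\in A$ of
$x$ that are different from $y$. Each $y_i$ has at least $d$ upper covers. At
most one of them is above $y$, since such a cover must equal $y_i\vee y$.
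Hence~\eqref{eq:union} gives $|\up x\setminus\up y|\ge td/2$. For fixed $y$, the
sets $\up x\setminus\up y$ with $x\prec y$ are pairwise disjoint. So $y$ has at
most $2n/(td)$ low lower covers, and the low elements contribute at most
$2n^2/(td)=O(n^{5/4})$ covers.

The last assertion holds because each element of $A\cap B$ has at least $d$
lower covers.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:typical}]
Every cover is an edge of $G$, is outer, or is counted in Lemma~\ref{lem:few}.
There are $2^{o(n^{3/2})}$ choices for the covers of the last kind and for $A$
and $B$. The same bound holds for a hole $(A',B')$ together with the edges in
it. We take $A'=B'=\varnothing$ when there is no hole.

Let $s=(|A|+|B|)/2$. By Lemma~\ref{lem:few}, $s\le(n-k)/2+o(n)$. Therefore
\begin{align*}
 \frac12\Bigl(|A|\sqrt{|B|}+|B|\sqrt{|A|}\Bigr)
 &\le\sqrt{|A||B|\,s}
 \le s^{3/2}-\frac{(|A|-|B|)^2}{8\sqrt n},\\
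 s^{3/2}&\le\Bigl(\frac n2\Bigr)^{3/2}-\frac{k\sqrt n}{2^{3/2}}+o(n^{3/2}).
\end{align*}
Apply Proposition~\ref{prop:hole} to disjoint copies of $A$ and $B$, and use
Lemma~\ref{lem:outer} with $3\eps'\le1/10$. The base-two logarithm of the number
of lattices with given values of $k,|A|,|B|,|A'|,|B'|$ is then at most
\[
 \Bigl(\frac n2\Bigr)^{3/2}-\frac{k\sqrt n}4-\frac{(|A|-|B|)^2}{8\sqrt n}
 -\frac{|A'||B'|}{4\sqrt n}+o(n^{3/2}).
\]
If $L$ fails any requirement of the proposition, then one of the subtracted
terms is $\Omega(n^{3/2})$. Lemma~\ref{lem:growth} completes the proof.
\end{proof}

\subsection{The order on the core}\label{sec:order}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
(a) Suppose that $b\le a$, where $b\in B$ and $a\in A$. By~\eqref{eq:union}, the
set $B'=N(N(b))$ of lines and the set $A'=N(N(a))$ of points each have size at
least $d^2/2\ge\eta n$. Here $b$ is viewed as a line and $a$ as a point. As
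there is no hole, there is an edge $x\ell$ with $x\in A'$ and $\ell\in B'$.
Choose $u\in N(b)$ and $w\in N(a)$ with $u\prec\ell$ and $x\prec w$. Since
$u<b\le a<w$, the element $w$ does not cover $u$, and so $x\ne u$. Thus
$\ell=u\vee x\le w$. Since $x\prec w$, we get $\ell=w$, so $w$ covers $u$ after
all. This is a contradiction.

Every point shares an upper cover with another point, and so is incomparable
with it. Hence no point equals $0'$. Dually, no line equals $1'$. It follows
that $0'<v<1'$ for all $v\in A\cup B$.

(b) Let $a<a'$ be points, and suppose that $a,b,x,b',a'$ is a walk in $G$.
Since $a<a'<b'$, the line $b'$ does not cover $a$, and so $x\ne a$. Then
$b=a\vee x\le b'$. Since $x\prec b'$, we get $b=b'$, which is impossible. So
$a$ and $a'$ are far.

Now let $S$ be a set of $\lceil\sigma\sqrt n\,\rceil$ points, all far from a
point $a$. There is no edge between $N(N(a))$ and $N(S)$.
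By~\eqref{eq:union}, both sets have size at least $\eta n$, so they form a
hole. Hence no such $S$ exists. The statements for lines are dual.

(c) Suppose that $\up x$ contains $C$ points. By~\eqref{eq:union}, it contains a
set of $s=\lceil2n/d\rceil$ lines. Let $P$ be the set of points with at least
two neighbors among these lines. Each member of $P$ is the meet of two such
lines, so $P\subseteq\up x$. At least $sd-n\ge n$ edges join $P$ to these
lines. By $C_4$-freeness, there are at most $s+\binom{|P|}2$ such edges. Hence
$|P|\ge d$, and so $\up x$ contains at least $d^2/2\ge\eta n$ lines.

A point outside $\up x$ has at most one neighbor in $\up x$. As there is no
hole, fewer than $\eta n$ points lie outside $\up x$. If there were such a
point, it would have at least $d-1$ neighbors outside $\up x$. These lines
would have at least $(d-1)d/2\ge\eta n$ neighbors, all outside $\up x$, which is
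impossible. Thus $A\subseteq\up x$, that is, $x\le0'$. The second statement is
dual.
\end{proof}

For a typical lattice we now regard $G$ as a bigraph on $[n]\setminus X$. Note
that $k\ge2$, since $0',1'\in X$.

\begin{lemma}\label{lem:rebuild}
At most $2^{4\eps'k\sqrt n}$ typical lattices have given $X$, $G$ and $\tau$.
\end{lemma}

\begin{proof}
Record the outer covers, using Lemma~\ref{lem:outer}. Record also $0'$ and
$1'$, and which elements of $X$ lie above $0'$ and which lie below $1'$. By
Proposition~\ref{prop:order}(a), the only covers still unknown have the form
$x\prec a$ or $b\prec x$, where $x\in X$, $a\in A$ and $b\in B$.

Consider the first form. An element $x<0'$ is covered by no point. An element
$x\not\le0'$ is covered by fewer than $C$ points, and we record them. Finally,
$0'\prec a$ if and only if $a$ has no lower cover strictly above $0'$, and this
can be read from the information already recorded. The second form is dual.
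Apart from the outer covers, we have made $n^{O(k)}$ choices.
\end{proof}

\section{Counting the twin covers}\label{sec:twins}

Fix a partition of $[n]$ into three sets $V_1,V_2,V_3$ whose sizes differ by at
most one. A typical lattice is \emph{balanced} if every vertex of its core has
at least $d/4$ neighbors in each $V_i$. In this section we prove the following
proposition.

\begin{proposition}\label{prop:twins}
Let $V\subseteq[n]$. Summing over the distinct pairs $(G,\tau)$ that arise from
balanced typical lattices with $A\cup B=V$, we have
\[
 \sum_{(G,\tau)}2^{|\tau|}\le e^{O(\sqrt n)}z(|V|).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
By the tail bound for the hypergeometric distribution, a random relabelling of
a typical lattice is balanced with probability $1-o(1)$. Since $k$ and $|\tau|$
do not depend on the labelling, the balanced lattices carry at least half of
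the sum. We have $4\eps'\le\xi/4$, so Lemma~\ref{lem:rebuild} and
Proposition~\ref{prop:twins} bound the sum by
\[
 e^{O(\sqrt n)}\sum_{2\le k\le n/2}n^k\,2^{\xi k\sqrt n/2}\,z(n-k).
\]
By Lemma~\ref{lem:growth}, $z(n-k)\le2^{-\xi(k-2)\sqrt{n/2}}z(n-2)$. Hence the
terms are bounded by a decreasing geometric sequence, and the total is at most
$e^{O(\sqrt n)}z(n-2)\le e^{O(\sqrt n)}R(n)$.
\end{proof}

For the rest of the section we fix $V$ and put $m=|V|$.

\subsection{Visible pairs}\label{sec:visible}

The following definitions apply to every bigraph on $V$. Let $i\in\{1,2,3\}$,
and let $U_i$ be the set of lines with at least $d/4$ neighbors in $V_i$. The
\emph{$i$th reference graph} is the subgraph induced by $U_i$ and the points in
$V_i$. For a point $v\notin V_i$, the set $N(v)\cap U_i$ is scattered in this
graph. Let $W_i(v)$ be its container, computed with $g=d/4$. Then
$|W_i(v)|\le8n/d$, and the algorithm receives $O(\log n)$ positive answers.

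For distinct points $v,w\notin V_i$, we say that $v$ \emph{$i$-sees} $w$ if
\[
 |N(w)\cap W_i(v)|\ge d/4.
\]
By~\eqref{eq:union} and the choice of $C$, each point $i$-sees fewer than $C$
points. We make the same definitions for lines, with the two sides exchanged. A
far pair is \emph{visible} if each of its vertices $i$-sees the other for some
$i$, and \emph{hidden} otherwise. Every vertex lies in at most $3C$ visible
pairs. Let $J(G)$ be the number of visible pairs in $G$.

\begin{lemma}\label{lem:visible}
Summing over all bigraphs $G$ on $V$, we have
$\sum_G25^{J(G)}\le e^{O(\sqrt n)}z(m)$.
\end{lemma}

\begin{proof}
Let $1\le j\le3Cn/2$, and put
\[
 q=\lceil d/4\rceil,\qquad\delta=\frac{\eps^2}{1000C},\qquad
 s=\lceil\delta j\rceil.
\]
Then $s\le q^2/32$. Suppose that $J(G)\ge j$. There are at least $j/(6C)$
disjoint visible pairs. By the pigeonhole principle, there are an index $i$ and
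disjoint far pairs $(v_1,w_1),\dots,(v_s,w_s)$ on one side such that $v_r$
$i$-sees $w_r$ for every $r$. By symmetry, assume that they are pairs of
points.

For each $r$, choose a line $\ell_r$ uniformly and independently from a fixed
$q$-subset of $N(w_r)\cap W_i(v_r)$. Let $G'$ be obtained by adding the edges
$v_r\ell_r$. No four-cycle of $G'$ contains exactly one new edge, because
$v_r$ and $w_r$ are far in $G$. A four-cycle has only two points, so it
contains at most two new edges. If it contains both $v_r\ell_r$ and
$v_{r'}\ell_{r'}$, then
\[
 \ell_r\in N(v_{r'})\cup N(w_{r'})\qquad\text{and}\qquad
 \ell_{r'}\in N(v_r)\cup N(w_r),
\]
where the neighborhoods are taken in $G$. As $G$ is $C_4$-free, this event has
probability at most $4/q^2$. It shares a variable with at most $2s$ other such
events. With $x=8/q^2$ we have $(1-x)^{2s}\ge1/2$, so
$x(1-x)^{2s}\ge4/q^2$. The local lemma~\cite[Lemma~5.1.1]{AS} shows that none
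of these events occurs with probability at least $(1-x)^{s^2/2}\ge2^{-s}$. So
$G$ yields at least $(q/2)^s$ bigraphs $G'$.

We now recover $G$ from $G'$. The new edges are at points outside $V_i$, so the
$i$th reference graph is unchanged. The line $\ell_r$ lies in $W_i(v_r)$, so it
is never queried when this container is computed. Hence $W_i(v_r)$ is unchanged
too, and $v_r$ still $i$-sees $w_r$ in $G'$. Moreover, $\ell_r$ is the unique
common neighbor of $v_r$ and $w_r$ in $G'$. Thus $G$ is determined by $G'$, the
side, the index $i$, the set $\{v_1,\dots,v_s\}$, and one of at most $C$ choices
for each $w_r$.

It follows that the number of bigraphs with $J(G)\ge j$ is at most
\[
 6\binom nsC^s\Bigl(\frac2q\Bigr)^sz(m)
 \le6\Bigl(\frac{8eC\sqrt n}{\eps s}\Bigr)^sz(m).
\]
For a sufficiently large constant $K_2$, this is at most $6\cdot50^{-j}z(m)$
whenever $j\ge K_2\sqrt n$. The sum in the lemma is therefore at most
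$(25^{K_2\sqrt n}+12)z(m)$.
\end{proof}

\subsection{Hidden pairs}\label{sec:hidden}

Let $\cG$ be the set of cores of balanced typical lattices with $A\cup B=V$.
For $G\in\cG$, let $I(G)$ be the largest number of pairwise disjoint hidden
twin covers in any such lattice with core $G$.

\begin{lemma}\label{lem:hidden}
For every integer $h\ge1$, at most $2^{-hd/200}z(m)$ members of $\cG$ have
$I(G)\ge h$.
\end{lemma}

\begin{proof}
Let $s=\lceil h/6\rceil$. Any pair of vertices avoids some $V_i$. So if
$I(G)\ge h$, then there are an index $i$ and a set $T$ of $s$ disjoint ordered
pairs $(v,w)$ on one side, with the following properties:
\begin{enumerate}
\item[(i)] the pairs of $T$ avoid $V_i$, and, ignoring their order, they are
twin covers of a single balanced typical lattice with core $G$;
\item[(ii)] for every $(v,w)\in T$, the vertex $v$ does not $i$-see $w$.
\end{enumerate}
There are at most $6n^{2s}$ choices for the side, $i$ and $T$. Fix them, and
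assume by duality that $T$ consists of pairs of points. Let $\cF$ be the family
of all bigraphs on $V$ in which every member of $T$ is a far pair of points. By
Proposition~\ref{prop:order}(b), $\cF$ contains every $G$ satisfying~(i).

\smallskip\noindent\emph{Step 1: partitioning $\cF$ into cubes.}
For a bigraph in $\cF$ and $p=(v,w)\in T$, let $N_p=N(v)\cup N(w)$. This union
is disjoint, and no two lines of $N_p$ have a common neighbor outside $p$. Call
two lines of $N_p$ \emph{linked} if both also belong to $N_{p'}$ for some
$p'\in T\setminus\{p\}$. Linked lines are adjacent to different vertices of
$p$, since otherwise two lines of $N_{p'}$ would have a common neighbor outside
$p'$. A \emph{unit} of $p$ is a connected component of the graph of linked
pairs on $N_p$. To \emph{flip} a unit is to exchange $v$ and $w$ on all edges
between $p$ and that unit.

Flip any collection of units, belonging to any members of $T$. The sets $N_p$
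and the units do not change. We claim that two lines of $N_p$ still have no
common neighbor $x$ outside $p$. If $x$ lies in no member of $T$, then its
neighborhood has not changed. If $x$ lies in $p'\in T$, then the two lines are
linked in $N_{p'}$, so they remain adjacent to different vertices of $p'$. This
proves the claim.

Hence the new graph is $C_4$-free and belongs to $\cF$. The flips therefore
partition $\cF$ into classes, which we call \emph{cubes}. In a uniformly random
member of a cube, the units are flipped independently, each with probability
$1/2$.

\smallskip\noindent\emph{Step 2: counting units.}
Consider a cube containing a graph $G$ that satisfies~(i). We show that every
$p\in T$ has at least $d$ units. Let $p$ consist of the points $a\prec a'$. Let
$\ell\in N(a)$ and $\ell'\in N(a')$ be linked through another twin cover
$c\prec c'$ in $T$. Then $a$ and $c$ both lie below $\ell$ and $\ell'$, and one
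of these two lines covers $c$.

If $\ell\not\le\ell'$, then $\ell\wedge\ell'=a$, because $a\prec\ell$. This
gives $c<a$, so neither line covers $c$, a contradiction. Thus $\ell<\ell'$.
Since $a'\prec\ell'$ and $\ell\not\le a'$, it follows that $\ell'=\ell\vee a'$.
So each line of $N(a)$ is linked to at most one line. Consequently, distinct
lines of $N(a')$ lie in distinct units, and there are at least $d$ units.

\smallskip\noindent\emph{Step 3: random flips.}
The pairs of $T$ avoid $V_i$, so the $i$th reference graph is the same
throughout this cube. By balance, $U_i$ contains every line. Hence, for
$p=(v,w)\in T$, whether $v$ $i$-sees $w$ depends only on the flips of the units
of $p$.

Fix one line in each of $d$ distinct units of $p$. By Hoeffding's inequality,
with probability at least $1-e^{-d/32}$, at least $3d/8$ of these lines are
adjacent to $w$.

Now run the algorithm that computes $W_i(v)$. The set $N_p$ is scattered in the
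reference graph and contains $N(v)$. So a line of $N_p$ can be removed only by
being queried. The first query to a unit is answered positively with
probability $1/2$, whatever the earlier answers were. Only $O(\log n)$ answers
are positive. By Hoeffding's inequality again, with probability at least
$1-e^{-d/32}$, fewer than $d/8$ units are ever queried.

If both events occur, then at least $d/4$ lines of $N(w)$ lie in $W_i(v)$, and
so $v$ $i$-sees $w$. The flips at different members of $T$ are independent.
Thus~(ii) holds for a proportion at most $(2e^{-d/32})^s$ of the cube. Since
the cubes are disjoint, the number of graphs with $I(G)\ge h$ is at most
\[
 6n^{2s}\bigl(2e^{-d/32}\bigr)^sz(m)\le2^{-hd/200}z(m).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:twins}}\label{sec:twins-proof}

Fix $G\in\cG$. By Proposition~\ref{prop:order}(b), every twin cover is a far
pair. A far pair is either not a cover, or a cover in one of two directions, so
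its total weight in the sum is at most $1+2+2=5$. The hidden twin covers all
meet some set of at most $2I(G)$ vertices, and each vertex lies in at most
$\sigma\sqrt n$ far pairs. Therefore
\[
 \sum_\tau2^{|\tau|}
 \le5^{J(G)}\bigl(n\,5^{\sigma\sqrt n}\bigr)^{2I(G)}
 \le5^{J(G)}\,2^{5\sigma\sqrt n\,I(G)}.
\]
Since $10\sigma\sqrt n\le d/500$, Lemma~\ref{lem:hidden} gives
$\sum_{G\in\cG}2^{10\sigma\sqrt n\,I(G)}\le2z(m)$. By the Cauchy--Schwarz
inequality and Lemma~\ref{lem:visible},
\[
 \sum_{(G,\tau)}2^{|\tau|}
 \le\Bigl(\sum_{G\in\cG}25^{J(G)}\Bigr)^{1/2}
    \Bigl(\sum_{G\in\cG}2^{10\sigma\sqrt n\,I(G)}\Bigr)^{1/2}
 \le e^{O(\sqrt n)}z(m).
\]
This proves the proposition.\qed

\section{A bound for bipartite graphs with a hole}\label{sec:hole}

In this section we prove Proposition~\ref{prop:hole}. We use the following
result of Yang. It is obtained by combining Propositions~2.3 and~3.1 and
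Lemma~4.2 of~\cite{Yang}, as in Section~4.2 of that paper. The
\emph{diagonals} of a four-cycle are its two pairs of opposite vertices.

\begin{theorem}[\cite{Yang}]\label{thm:Yang}
Fix $c>0$, and let $F$ be a graph on $[m]$ with at most $cm^{3/2}$ edges. There
are a subgraph $H\subseteq F$, a graph $D$ on $[m]$ of maximum degree
$m^{o(1)}$, and families $\cK_u$ for $u\in[m]$, with the following properties.
\begin{enumerate}
\item[(a)] Only $o(m^2)$ four-cycles of $H$ have neither diagonal in $D$.
\item[(b)] The members of $\cK_u$ are disjoint nonempty subsets of $N_H(u)$,
and no edge of $D$ joins two of them.
\item[(c)] The base-two logarithm of the number of $C_4$-free spanning
subgraphs of $F$ is at most
$\frac12\sum_u\sum_{S\in\cK_u}\sqrt{|S|}+o(m^{3/2})$.
\end{enumerate}
The error terms are uniform in $F$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:hole}]
Regard $A$ and $B$ as subsets of $[m]$, where $m=2n$. Fix $\delta>0$ and apply
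Theorem~\ref{thm:MS}. From each graph in the resulting family, keep only the
edges that join $A$ to $B$ and do not join $A'$ to $B'$. As $\delta$ is
arbitrary, it suffices to show that each resulting graph $F$ has at most
$2^{\Phi+o(n^{3/2})}$ $C_4$-free spanning subgraphs.

Apply Theorem~\ref{thm:Yang} to $F$. We repeat the computation
in~\cite[Lemma~4.3]{Yang} for a subset of the vertices. Let
$f_u=\sum_{S\in\cK_u}|S|^{-1/2}\mathbf 1_S$, so that
$0\le f_u\le\mathbf 1_{N_H(u)}$. Writing $\Delta(D)$ for the maximum degree of
$D$, we have
\[
 \sum_u\|f_u\|^2\le2e(H)=o(n^2),\qquad
 \sum_{uv\in E(D)}\langle f_u,f_v\rangle\le\Delta(D)\,e(H)=o(n^2).
\]

Now let $u\ne v$ with $uv\notin E(D)$, and suppose that the supports of $f_u$
and $f_v$ share a vertex $x$. Let $S\in\cK_u$ and $S'\in\cK_v$ be the members
containing $x$. The coordinates in $S\cap S'$ contribute at most $1$ in total to
$\langle f_u,f_v\rangle$. Every other vertex $y$ in both supports contributes at
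most $1$. By~(b), it gives a four-cycle $uxvy$ of $H$ with neither diagonal in
$D$. Hence~(a) shows that, for every set $U$ of vertices,
\[
 \Bigl\|\sum_{u\in U}f_u\Bigr\|^2\le|U|^2+o(n^2).
\]
If $N_H(U)\subseteq W$, then the Cauchy--Schwarz inequality gives
\[
 \sum_{u\in U}\sum_{S\in\cK_u}\sqrt{|S|}
 =\Bigl\langle\mathbf 1_W,\sum_{u\in U}f_u\Bigr\rangle
 \le|U|\sqrt{|W|}+o(n^{3/2}).
\]
Apply this with $(U,W)$ equal to $(A',B\setminus B')$, $(A\setminus A',B)$ and
$(B,A)$. Since $\sqrt{|B|}-\sqrt{|B|-|B'|}\ge|B'|/(2\sqrt n)$, the bound in~(c)
is at most $\Phi+o(n^{3/2})$.
\end{proof}

\section*{Declaration of AI use}
The results, proofs and text of this paper were produced by an AI system.

\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and J.~H.~Spencer, \emph{The Probabilistic Method}, 4th
ed., Wiley, 2016.

\bibitem{BR} B.~Bollob\'as and I.~Rival, The maximal size of the covering graph
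of a lattice, \emph{Algebra Universalis} 9 (1979), 371--373.

\bibitem{EKR} P.~Erd\H{o}s, D.~J.~Kleitman and B.~L.~Rothschild, Asymptotic
enumeration of $K_n$-free graphs, in \emph{Colloquio Internazionale sulle
Teorie Combinatorie (Rome, 1973)}, Tomo~II, Accad. Naz. Lincei, 1976, 19--27.

\bibitem{HR} J.~Heitzig and J.~Reinhold, Counting finite lattices,
\emph{Algebra Universalis} 48 (2002), 43--53.

\bibitem{KR} D.~J.~Kleitman and B.~L.~Rothschild, Asymptotic enumeration of
partial orders on a finite set, \emph{Trans. Amer. Math. Soc.} 205 (1975),
205--220.

\bibitem{KW80} D.~J.~Kleitman and K.~J.~Winston, The asymptotic number of
lattices, \emph{Ann. Discrete Math.} 6 (1980), 243--249.

\bibitem{KW82} D.~J.~Kleitman and K.~J.~Winston, On the number of graphs
without 4-cycles, \emph{Discrete Math.} 41 (1982), 167--172.

\bibitem{KL} W.~Klotz and L.~Lucht, Endliche Verb\"ande, \emph{J. Reine Angew.
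Math.} 247 (1971), 58--68.

\bibitem{Koh} J.~Kohonen, Generating modular lattices of up to 30 elements,
\emph{Order} 36 (2019), 423--435.

\bibitem{MS} R.~Morris and D.~Saxton, The number of $C_{2\ell}$-free graphs,
\emph{Adv. Math.} 298 (2016), 534--580.

\bibitem{ST} D.~Saxton and A.~Thomason, Online containers for hypergraphs, with
applications to linear equations, \emph{J. Combin. Theory Ser. B} 121 (2016),
248--283.

\bibitem{Yang} T.~Yang, The number of $C_4$-free graphs, arXiv:2610.39595,
2026.

\bibitem{Yang2} T.~Yang, Hypergraph containers with deferred constraints,
arXiv:2611.39808, 2026.

\end{thebibliography}

\end{document}
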